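\documentclass[11pt,a4paper]{article}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\SPone}{\#\mathrm P_1}
\title{\bfseries Prime Orbits of Higher-Dimensional Partitions:\\[3pt]
Exact Enumeration Is $\SPone$-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Write $p_d(n)$ for the number of $d$-dimensional partitions of weight $n$. MacMahon's conjectured product would have given these numbers in time polynomial in $d$ and $n$. We prove that no method of any kind does so unless $\mathrm E=\mathrm{NE}$: computing $p_d(n)$ from $d$ and $n$ in unary is complete for Valiant's class $\SPone$. Thus every sequence that counts efficiently recognisable objects of polynomial size can be recovered in polynomial time from the table of higher-dimensional partition numbers. The same holds for partitions in a cube of any fixed side at least two, and in particular for the number of monotone Boolean functions of given weight. The proof reduces the table modulo primes. Rotating blocks of coordinate axes act as probes of the remaining coordinates, and a polynomial filter isolates simplicial complexes with a prescribed multipartite skeleton. A second modular step recovers their flag vectors, which suffice to simulate a Turing machine. The dimension grows in the reduction, and the complexity in a single fixed dimension remains open.
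\end{abstract}

\section{Introduction}\label{sec:intro}
MacMahon \cite{MacMahon} proposed that, in every dimension, the partition numbers $p_d(n)$ are the coefficients of
\begin{equation}\label{eq:macmahon}
 \prod_{k\ge1}(1-q^k)^{-\binom{k+d-2}{d-1}}.
\end{equation}
This is correct for $d\le2$. For every $d\ge3$ it fails at $n=6$ \cite{ABMM}, and no formula has replaced it. Following Wilf \cite{Wilf} and Pak \cite{Pak}, one can measure a formula by the time needed to evaluate it. The product \eqref{eq:macmahon} can be expanded in time polynomial in $d$ and $n$. The purpose of this paper is to decide, under a standard complexity assumption, whether the true numbers can be computed equally fast.

Sixty years of computation have followed two routes. The first fixes the dimension. It runs through the work of Atkin, Bratley, Macdonald and McKay \cite{ABMM}, Knuth \cite{Knuth}, Mustonen and Rajesh \cite{MR}, and Balakrishnan, Govindarajan and Prabhakar \cite{BGP}, to Bal's recent algorithm \cite{Bal}, which uses $\exp(O_d(n^{(d-1)/(d+1)}))$ operations. The second fixes the weight and treats all dimensions together. Govindarajan \cite{Gov} reached weight 26 in this way, and Graffeo, Monavari, Moschetti and Ricolfi \cite{GMMR} reached weight 30. On the asymptotic side, Kalita and Rolen \cite{KR} have shown that $n^{-d/(d+1)}\log p_d(n)$ converges. To our knowledge, no hardness result was known for the numbers $p_d(n)$ themselves.

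The difficulty in proving one is that the problem has almost no input. There is no graph or poset into which gadgets could be built, only two integers. Indeed the table for $d+n\le m$ has size polynomial in $m$, so $\#\mathrm P$-hardness would give $\#\mathrm P$ circuits of polynomial size. The appropriate class is Valiant's $\SPone$ \cite{Valiant}. A sequence $f(m)$ lies in $\SPone$ if it counts the accepting paths of a nondeterministic polynomial-time machine on the input $1^m$. The numbers of Latin squares, of self-avoiding walks and of permutations avoiding a fixed pattern are examples. A function of two unary arguments is regarded as a sequence through the Cantor pairing. It is \emph{$\SPone$-complete} if it belongs to $\SPone$ and every sequence in $\SPone$ can be computed in polynomial time with it as an oracle.

We prove the following.

\begin{theorem}[Unrestricted partitions]\label{thm:main}
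The function $(d,n)\mapsto p_d(n)$, with $d$ and $n$ given in unary, is $\SPone$-complete.
\end{theorem}

\begin{theorem}[Partitions in a cube]\label{thm:box}
Fix $h\ge2$, and let $p_d^{(h)}(n)$ count the $d$-dimensional partitions of weight $n$ whose diagram fits in the cube $\{0,\ldots,h-1\}^{d+1}$. The function $(d,n)\mapsto p^{(h)}_d(n)$, with $d$ and $n$ given in unary, is $\SPone$-complete.
\end{theorem}

For $h=2$ these are the rank numbers in Dedekind's problem: they count the monotone Boolean functions of $d+1$ variables that take the value one exactly $n$ times.

\begin{corollary}[No efficient formula]\label{cor:formula}
The numbers $p_d(n)$ can be computed in time polynomial in $d+n$ if and only if every sequence in $\SPone$ can be computed in polynomial time. In that case $\mathrm E=\mathrm{NE}$. If they can be computed in time $\exp\bigl((\log(d+n))^{O(1)}\bigr)$, then $\mathrm{EXP}=\mathrm{NEXP}$.
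\end{corollary}

The central device is a \emph{probe}: a block of $p$ coordinate axes, where $p$ is prime, permuted cyclically. Modulo $p$ only the partitions invariant under this rotation are counted. Below weight $p^2$, different probes cannot touch one another. Each probe then contributes the same factor, a polynomial whose coefficients record local features of the partition in the remaining coordinates. Varying the dimension varies the number of probes, and so supplies all powers of this factor. A suitable linear combination of these powers discards every partition that lacks prescribed local features. In this way the structure that a hardness proof usually places in its input is selected from inside the unrestricted count.

The argument has several precedents. Complete problems for $\SPone$ were constructed by Valiant \cite{Valiant}, by Bertoni, Goldwurm and Sabadini \cite{BGS} from context-free languages, and by Beame, Van den Broeck, Gribkoff and Suciu \cite{BVGS} from first-order sentences. Garrabrant and Pak \cite{GP} proved a related result for a large set of permutation patterns. In each of these examples a machine is encoded in the definition of the sequence, whereas the definition of $p_d(n)$ contains none. Counting order ideals of an arbitrary input poset is $\#\mathrm P$-complete \cite{PB}. Reduction modulo many primes is the method of Brightwell and Winkler \cite{BW}, developed further by Dittmer and Pak \cite{DP}. Passing to the fixed points of a symmetry of prime order is standard in modular counting; see \cite{FJ}.

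Section~\ref{sec:diagrams} fixes the language, and Section~\ref{sec:example} works out the smallest useful probe by hand. Section~\ref{sec:probes} constructs the filter. Section~\ref{sec:flags} converts weights into flag vectors, and Section~\ref{sec:machines} converts flag vectors into computations and proves the theorems. Section~\ref{sec:discussion} describes what remains open.

\section{Diagrams and modular counting}\label{sec:diagrams}
We record cells as monomials. For instance, the plane partition with rows $(2,1)$ and $(1)$ becomes $\{1,x,y,u\}$. The set $\{1,x,y,u,xy,yu\}$ is a plane partition of weight six, and it can also be read as a path with two edges.

Throughout, $h\in\{2,3,\ldots,\infty\}$ is fixed and all monomials have every exponent less than $h$. Put $p_d^{(\infty)}=p_d$. The two theorems will be proved together.

\begin{definition}[Diagrams]\label{def:diagram}
A \emph{diagram} is a nonempty finite set of monomials, called its \emph{cells}, that is closed under taking divisors. For $n\ge1$, the number of diagrams with $n$ cells in $d+1$ variables is $p^{(h)}_d(n)$. A diagram is \emph{full} if it contains every variable. We write $Y_D(q)$ for the sum of $q^{|I|}$ over the full diagrams $I$ in $D$ variables.
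\end{definition}

A squarefree full diagram is a simplicial complex whose vertices are the variables. Its \emph{graph} has the quadratic cells as edges. Conversely, we identify a graph with the diagram consisting of $1$, its vertices and its edges.

\begin{definition}[Accessible functions]
A function is \emph{accessible} if it can be computed in polynomial time with an oracle for $p^{(h)}_d(n)$. All numerical arguments, including those of oracle queries, are written in unary.
\end{definition}

Our aim is to show that every sequence in $\SPone$ is accessible. Let $P_k(q)$ count all diagrams in $k$ variables by size. The series $P_0$ and $P_1$ are trivial, and the oracle gives the coefficients of the others. By inclusion--exclusion,
\begin{equation}\label{eq:full}
 Y_D(q)=\sum_{k=0}^D(-1)^{D-k}\binom Dk P_k(q),
\end{equation}
so the coefficients of $Y_D$ are accessible. They are the counts by embedding dimension studied in \cite{ABMM,Gov,GMMR}.

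\begin{lemma}[Two modular principles]\label{lem:modular}
\leavevmode
\begin{enumerate}[label=(\alph*),leftmargin=2.2em]
\item If a finite $p$-group acts on a finite set, the size of the set is congruent modulo $p$ to the number of fixed points.
\item An integer between $0$ and $2^B$ can be recovered, in time polynomial in $B+T$, from its residues modulo the first $B+1$ primes above $T$. These primes are polynomially bounded in $B+T$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), every nontrivial orbit has size divisible by $p$. Part (b) follows from the Chinese remainder theorem and Chebyshev's bound for the $k$th prime.
\end{proof}

\section{Why a prime helps: detecting one square}\label{sec:example}
This section is only an illustration; take $h=\infty$. Consider the six variables $y,x_0,\ldots,x_4$, and rotate the five variables $x_i$. An invariant full diagram with fewer than 25 cells consists of a chain $I=\{1,y,\ldots,y^k\}$, with $k\ge1$, together with $j\ge1$ orbits of five cells each.

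\paragraph{Count the orbits.}
The orbit of $x_0$ is compulsory, so there is one choice for $j=1$. For $j=2$ we add the orbit of one of
\[
 x_0^2,\qquad x_0x_1,\qquad x_0x_2,\qquad x_0y.
\]
For $j=3$ we add two of these four orbits, or the orbits of $x_0^2$ and $x_0^3$, or the orbits of $x_0y$ and $x_0y^2$. The last choice is available only if $y^2\in I$. Marking each orbit by $z$, we obtain
\begin{equation}\label{eq:toy}
 w_I(z)=\begin{cases}
 z+4z^2+7z^3+\cdots&\text{if }y^2\notin I,\\
 z+4z^2+8z^3+\cdots&\text{if }y^2\in I.
 \end{cases}
\end{equation}

\paragraph{Compare with the tables.}
By \eqref{eq:full}, the coefficient of $q^n$ in $Y_6$ is congruent to $p_5(n)-p_4(n)-1$ modulo five when $n\ge2$. By Lemma~\ref{lem:modular}(a), it is also congruent to the number of invariant full diagrams. The known values \cite{OEIS} agree with \eqref{eq:toy}:
\begin{center}\small
\begin{tabular}{@{}rrrcl@{}}\toprule
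$n$ & $p_5(n)$ & $p_4(n)$ & $p_5(n)-p_4(n)-1\bmod 5$ & Invariant full diagrams\\\midrule
11 & 119\,140 & 32\,068 & 1 & $1$\\
12 & 323\,946 & 76\,965 & 0 & $1+4$\\
17 & 40\,393\,693 & 5\,077\,090 & 2 & $1+4+7$\\
18 & 102\,736\,274 & 11\,371\,250 & 3 & $1+4+8$\\\bottomrule
\end{tabular}
\end{center}

\paragraph{Cancel the unwanted chains.}
Each coefficient mixes long chains carrying few orbits with short chains carrying many. However, $w_I-z-4z^2-8z^3$ is $O(z^4)$ for every chain that contains $y^2$. Therefore
\[
 Y_6(q)-(q^5+4q^{10}+8q^{15})\,Y_1(q)\equiv-q^{15}\cdot q^2\pmod{5,\ q^{22}}.
\]
Only the squarefree chain $\{1,y\}$ survives. A combination of unrestricted counts has thus imposed a restriction. The next section repeats this with many variables and a larger prime.

\section{Probes and the isolating filter}\label{sec:probes}
Fix $b\ge1$ \emph{host} variables and a prime $p\ge11$. A \emph{block} is a set of $p$ further variables $x_0,\ldots,x_{p-1}$, on which $\ZZ/p$ acts by rotation.

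\begin{definition}[Attachments and the probe polynomial]\label{def:probe}
Let $I$ be a full diagram in the host variables. An \emph{attachment} to $I$ is a nonempty rotation-invariant set $E$ of fewer than $p^2$ monomials in the host variables and one block, each divisible by a block variable, such that $I\cup E$ is a diagram. The \emph{probe polynomial} of $I$ is
\[
 w_I(z)=\sum_E z^{|E|/p},
\]
where the sum runs over all attachments to $I$.
\end{definition}

The exponents are integers. Indeed, a member of $E$ fixed by the rotation would be divisible by all $p$ block variables, and would then have at least $2^p-1\ge p^2$ divisors in $E$.

\subsection{The probe identity}
\begin{lemma}[Independent probes]\label{lem:probe}
For every $a\ge0$,
\begin{equation}\label{eq:probe}
 Y_{b+ap}(q)\equiv\sum_I q^{|I|}\,w_I(q^p)^a\pmod{p,\ q^{p^2}},
\end{equation}
where $I$ runs over the full diagrams in the host variables.
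\end{lemma}
\begin{proof}
Divide $b+ap$ variables into the hosts and $a$ blocks, and let $(\ZZ/p)^a$ rotate the blocks independently. By Lemma~\ref{lem:modular}(a), it suffices to count invariant full diagrams with fewer than $p^2$ cells.

No cell of such a diagram is divisible by all the variables of a block, since it would have at least $2^p$ divisors. Hence the rotation of a block moves every cell in which that block occurs. A cell involving two blocks would therefore have an orbit of size at least $p^2$, so there is no such cell. It follows that the diagram is the disjoint union of a full host diagram $I$ and one attachment to $I$ for each block. Conversely, every such union is an invariant full diagram.
\end{proof}

\subsection{What the first seven coefficients record}
Let $H$ be a graph on the host variables. Let $\mathcal T(H)$ be the set of squarefree full host diagrams whose graph has the same number of edges, the same number of two-edge paths and the same number of triangles as $H$. Here paths need not be induced, and a triangle means three pairwise adjacent vertices.

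\begin{lemma}[First differing coefficient]\label{lem:digits}
Let $I$ be a full host diagram. If $I\in\mathcal T(H)$, then $w_I-w_H=O(z^8)$. Otherwise
\[
 w_I-w_H=\delta z^j+O(z^{j+1})
\]
for some integers $j,\delta$ with $3\le j\le7$ and $0<|\delta|\le b^3$.
\end{lemma}
\begin{proof}
For an attachment $E$, let $J(E)$ be the set of host monomials $m$ with $mx_0\in E$. By invariance and closure under divisors, $J(E)$ is exactly the set of host monomials that divide some member of $E$. So $J(E)$ is a subdiagram of $I$, and the attachments with $J(E)=J$ are the same for every $I\supseteq J$. Each of them contains the $|J|$ orbits of the monomials $mx_0$, $m\in J$. When $|J|<p$, these orbits alone form an attachment. Consequently
\begin{equation}\label{eq:subdiagrams}
 w_I(z)=\sum_{J\subseteq I}u_J(z),
\end{equation}
where $J$ runs over subdiagrams and $u_J$ depends only on the type of $J$ under permutations of the host variables. Moreover $u_J=z^{|J|}+O(z^{|J|+1})$ if $|J|\le7$, and $u_J=O(z^8)$ otherwise.

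The subdiagrams with at most three cells have the types $\{1\}$, $\{1,y\}$, $\{1,y,y'\}$ and $\{1,y,y^2\}$. All full diagrams have equally many of each of the first three. If $I$ contains exactly $s\ge1$ squares of variables, the conclusion therefore holds with $j=3$ and $\delta=s$.

Suppose now that $I$ is squarefree. A squarefree cubic monomial has eight divisors, so every subdiagram with at most seven cells is a graph. Call what remains after deleting its isolated vertices its \emph{core}. The possible cores are the following.
\begin{center}\small
\begin{tabular}{@{}lccccc@{}}\toprule
Core & $\{1\}$ & edge & two-edge path & triangle & two disjoint edges\\\midrule
Cells & 1 & 4 & 6 & 7 & 7\\\bottomrule
\end{tabular}
\end{center}
Since $I$ is full, the number of subdiagrams of a given type is determined by $b$ and the number of copies of its core. A type with isolated vertices has more cells than its core. If there are $e$ edges and $P$ two-edge paths, there are $\binom e2-P$ pairs of disjoint edges.

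Thus, if all three counts agree with those of $H$, then \eqref{eq:subdiagrams} gives $w_I-w_H=O(z^8)$. Otherwise the conclusion holds with $j=4$, $6$ or $7$, according as the first count to differ is that of edges, paths or triangles. In each case $\delta$ is the difference between the two counts, and $|\delta|\le b^3$.
\end{proof}

\subsection{The filter}
Put
\[
 \Lambda=b^3,\qquad m_j=(8\Lambda)^{7-j}\quad(3\le j\le7),\qquad
 M=2\Lambda\sum_{j=3}^7 j\,m_j.
\]
Then $M=O(b^{15})$, and $M$ does not depend on $p$. Assume $p>M$. Let $w^*\in\FF_p[z]$ be the reduction of $w_H$ modulo $p$ and $z^8$, and define
\begin{equation}\label{eq:filter}
 \Phi(z,W)=\prod_{j=3}^7\ \prod_{0<|\delta|\le\Lambda}
 \bigl(W-w^*(z)-\delta z^j\bigr)^{m_j}
 =\sum_{a}\Phi_a(z)W^a\ \in\FF_p[z,W].
\end{equation}
The constant $c=\prod_j\prod_\delta(-\delta)^{m_j}$ is nonzero in $\FF_p$.

\begin{lemma}[Isolation]\label{lem:filter}
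For every full host diagram $I$, of whatever size, we have in $\FF_p[z]$
\[
 \Phi(z,w_I(z))=\begin{cases}
 c\,z^M+O(z^{M+1})&\text{if }I\in\mathcal T(H),\\
 O(z^{M+1})&\text{otherwise.}
 \end{cases}
\]
\end{lemma}
\begin{proof}
If $I\in\mathcal T(H)$, the bracket indexed by $(j,\delta)$ equals $-\delta z^j+O(z^{j+1})$, which gives the first case.

Otherwise Lemma~\ref{lem:digits} gives $w_I-w^*=\delta_0z^{j_0}+O(z^{j_0+1})$, where $(j_0,\delta_0)$ is one of the indices in \eqref{eq:filter}. The bracket indexed by $(j,\delta)$ vanishes to order at least $\min(j,j_0)$. The one indexed by $(j_0,\delta_0)$ vanishes to order at least $j_0+1$. Hence the product vanishes to order at least
\[
 M+m_{j_0}-2\Lambda\sum_{j>j_0}(j-j_0)m_j.
\]
This exceeds $M$, because
\[
 2\Lambda\sum_{j>j_0}(j-j_0)m_j
 \le 2\Lambda\,m_{j_0}\sum_{i\ge1}\frac{i}{(8\Lambda)^i}
 \le\frac{16}{49}\,m_{j_0}.\qedhere
\]
\end{proof}

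\begin{proposition}[Complexes with prescribed graph statistics]\label{prop:filter}
Let $t(H,r)$ be the number of diagrams in $\mathcal T(H)$ with $r$ cells. The function $(H,r)\mapsto t(H,r)$ is accessible.
\end{proposition}
\begin{proof}
Let $p>\max(M,r)$ be prime. Multiply \eqref{eq:probe} by $\Phi_a(q^p)$, sum over $a$ and apply Lemma~\ref{lem:filter}. Since $p(M+1)\le p^2$, this gives
\[
 \sum_a\Phi_a(q^p)\,Y_{b+ap}(q)\equiv
 c\,q^{pM}\sum_{I\in\mathcal T(H)}q^{|I|}\pmod{p,\ q^{p(M+1)}}.
\]
As $r<p$, we conclude that
\begin{equation}\label{eq:extract}
 t(H,r)\equiv c^{-1}\,[q^{pM+r}]\sum_a\Phi_a(q^p)\,Y_{b+ap}(q)\pmod p.
\end{equation}

The right side can be evaluated in time polynomial in $p$. To find $w^*$, list the attachments to $H$ with at most seven orbits. Each is built from the orbit of $x_0$ by at most six steps, in which we multiply a monomial already present by a variable and add its orbit. There are polynomially many such constructions. The degree of $\Phi$ in $W$ is less than $M$, so $\Phi$ can be expanded. The coefficients of $Y_D$ that are needed have $D\le b+p^2$ and weight less than $p^2$, and they are given by \eqref{eq:full}.

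Finally, a diagram can be built from $1$ by repeatedly multiplying an existing cell by a variable, so $t(H,r)\le(br)^r$. Lemma~\ref{lem:modular}(b) now recovers $t(H,r)$ from polynomially many polynomially bounded primes.
\end{proof}

\section{From weights to flag vectors}\label{sec:flags}
So far a complex is measured only by its total number of faces. We now refine this to a separate count for each type of face.

\begin{definition}[Partite complexes]
Let $A_1,\ldots,A_K$ be disjoint nonempty finite sets, called \emph{classes}. A \emph{face} is a set of vertices meeting each class at most once. Its \emph{type} is the set $S\subseteq\{1,\ldots,K\}$ of classes that it meets. A \emph{partite complex} is a nonempty family of faces closed under taking subsets. Its \emph{flag vector} $(f_S)$ gives the number of its faces of each type. The complex is \emph{saturated} if it contains every face with at most two vertices.
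\end{definition}

\begin{lemma}[A rigid multipartite graph]\label{lem:rigid}
Let $H$ be a complete multipartite graph whose part sizes satisfy
\begin{equation}\label{eq:growth}
 n_i\ge(n_1+\cdots+n_{i-1}+2)^2\qquad(1\le i\le K).
\end{equation}
Every graph with the same numbers of vertices, edges, two-edge paths and triangles as $H$ is isomorphic to $H$.
\end{lemma}
\begin{proof}
In a graph with $b$ vertices, $e$ edges, $P$ two-edge paths and $T$ triangles, the number of vertex triples spanning exactly one edge is $e(b-2)-2P+3T$. This number is zero for $H$, and hence for the other graph. Non-adjacency in that graph is therefore an equivalence relation, so the graph is complete multipartite. Its part sizes have the same sum as the $n_i$. They also have the same sum of squares, namely $b^2-2e$.

Put $s=b-n_K$, so that $n_K^2\le\sum n_i^2\le n_K^2+s^2$. A part larger than $n_K$ would make the sum of squares at least $(n_K+1)^2$, which exceeds $n_K^2+s^2$. If all parts were at most $n_K-1$, convexity would bound the sum of squares by $(n_K-1)^2+(s+1)^2$, which is less than $n_K^2$. Both comparisons follow from $n_K\ge(s+2)^2$. So the largest part has size $n_K$. Remove it from both lists and apply induction.
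\end{proof}

\begin{proposition}[Flag vectors]\label{prop:flag}
For each fixed $K$, the number of partite complexes with given class sizes $a_1,\ldots,a_K$ and given flag vector is accessible.
\end{proposition}
\begin{proof}
Let $\sigma(n_1,\ldots,n_K;r)$ be the number of saturated complexes with class sizes $n_i$ and with $r$ faces, the empty face included. These are exactly the squarefree full diagrams with $r$ cells whose graph is the corresponding complete multipartite graph $H$. Under \eqref{eq:growth} the $n_i$ are distinct, and Lemma~\ref{lem:rigid} gives
\[
 t(H,r)=\frac{(n_1+\cdots+n_K)!}{n_1!\cdots n_K!}\;\sigma(n_1,\ldots,n_K;r).
\]
By Proposition~\ref{prop:filter}, $\sigma$ is accessible for class sizes satisfying \eqref{eq:growth}.

We next count saturated complexes with class sizes $a_i$ and flag vector $(f_S)$. Put $A=a_1\cdots a_K$. We may assume $0\le f_S\le A$ for all $S$. Take a prime $\ell>(3KA)^2$ and set $n_i=a_i\ell^{3^i}$. Condition \eqref{eq:growth} holds, because
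\[
 (n_1+\cdots+n_{i-1}+2)^2\le\bigl(3KA\,\ell^{3^{i-1}}\bigr)^2\le\ell^{3^i}\le n_i.
\]
Divide the class of size $n_i$ into $a_i$ cycles of length $\ell^{3^i}$, and rotate all the cycles independently. This is an action of an $\ell$-group on the saturated complexes.

A face meets each cycle at most once. Its orbit therefore consists of all faces meeting exactly the same cycles. For a face of type $S$, this orbit has size $\ell^{j(S)}$, where $j(S)=\sum_{i\in S}3^i$. Contracting each cycle to a vertex identifies the invariant saturated complexes with the saturated complexes on classes of sizes $a_i$. A contracted complex with flag vector $(g_S)$ comes from an invariant complex with $\sum_S g_S\ell^{j(S)}$ faces. The exponents $j(S)$ are distinct and $g_S\le A<\ell$, so this number determines $(g_S)$ through its digits in base $\ell$. By Lemma~\ref{lem:modular}(a), the required count is congruent modulo $\ell$ to
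\[
 \sigma\Bigl(n_1,\ldots,n_K;\ \sum_S f_S\,\ell^{j(S)}\Bigr).
\]
For fixed $K$ all these arguments are polynomial in $\ell$. The required count is at most $2^{2^KA}$, so Lemma~\ref{lem:modular}(b) recovers it.

To remove saturation, add two singleton classes $\{o\}$ and $\{o'\}$. Send a partite complex $\Delta$ to the family consisting of all faces that do not contain both $o$ and $o'$, together with the faces $F\cup\{o,o'\}$ for $F\in\Delta$. This is a bijection onto the saturated complexes on $K+2$ classes in which every type omitting one of the new classes is complete. That condition, and the flag vector of $\Delta$, can be read from the flag vector of the image.
\end{proof}

\section{From flag vectors to computations}\label{sec:machines}
A flag vector has a bounded number of polynomially bounded entries. By Proposition~\ref{prop:flag}, we can therefore sum any polynomial-time computable function of the flag vector over all partite complexes. In particular we may impose conditions on the flag vector and attach signs.

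\subsection{Counting structures by their census}
\begin{definition}[Sorted structures]
Fix $k$ and a finite set $\mathcal R$ of symbols, each with a nonempty \emph{support} $S_R\subseteq\{1,\ldots,k\}$. Let $X_1,\ldots,X_k$ be disjoint sets of size $n$, called \emph{sorts}. A \emph{structure} assigns to each symbol a function
\[
 R:\prod_{i\in S_R}X_i\longrightarrow\{0,1\}.
\]
The \emph{pattern} of a tuple $x\in X_1\times\cdots\times X_k$ is $(R(x_{S_R}))_{R\in\mathcal R}$. The \emph{census} of the structure gives the number of tuples with each pattern.
\end{definition}

\begin{lemma}[The census]\label{lem:census}
For fixed $k$, symbols and supports, the number of structures with given $n$ and given census is accessible.
\end{lemma}
\begin{proof}
Use the classes $X_1,\ldots,X_k$, together with two singleton classes $\{R^0\}$ and $\{R^1\}$ for each symbol $R$. We call $R^0$ and $R^1$ \emph{labels}. A face has the form $x_S\cup C$, where $x_S$ is a tuple on the sorts in $S$ and $C$ is a set of labels. Denote its type by $(S,C)$. Call the face \emph{clashing} if $S\supseteq S_R$ and $C\supseteq\{R^0,R^1\}$ for some $R$.

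For a structure $\mathfrak A$, let $\Delta(\mathfrak A)$ consist of the faces $x_S\cup C$ such that $R(x_{S_R})=\epsilon$ whenever $R^\epsilon\in C$ and $S_R\subseteq S$. This is a partite complex without clashing faces, and it determines $\mathfrak A$. Its number of faces is
\[
 \Theta=\sum_{S}n^{|S|}\prod_R\theta_{R,S},\qquad
 \theta_{R,S}=\begin{cases}2&\text{if }S_R\subseteq S,\\4&\text{otherwise,}\end{cases}
\]
which does not depend on $\mathfrak A$.

Consider the partite complexes satisfying the following conditions.
\begin{enumerate}[label=(\roman*),leftmargin=2.4em]
\item Every clashing face has type $(S_R,\{R^0,R^1\})$ for some $R$.
\item Every face of type $(S,\{R^0,R^1\})$ with $S\subsetneq S_R$ is present.
\item There are exactly $\Theta$ non-clashing faces.
\item For each pattern $(\epsilon_R)$, the number of faces of type $(\{1,\ldots,k\},\{R^{\epsilon_R}:R\in\mathcal R\})$ is the prescribed entry of the census.
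\end{enumerate}
Give each complex the sign $(-1)^{\kappa}$, where $\kappa$ is its number of clashing faces. The conditions and the sign depend only on the flag vector, so the signed count is accessible. We claim that it is the required number.

The non-clashing faces form a complex $\Delta$, and (ii)--(iv) concern only $\Delta$. Say that a tuple $x_{S_R}$ \emph{carries} $R^\epsilon$ if $x_{S_R}\cup\{R^\epsilon\}\in\Delta$. By (i) and (ii), the clashing faces may be chosen as an arbitrary subset of the faces $x_{S_R}\cup\{R^0,R^1\}$ for which $x_{S_R}$ carries both labels. The signs therefore cancel unless no tuple carries both labels, and in that case $\Delta$ contributes one.

For such a $\Delta$, a face $x_S\cup C$ with $S_R\subseteq S$ can contain only that label of $R$ which is carried by $x_{S_R}$. Hence $\Delta$ has at most $\Theta$ faces. Equality holds exactly when every tuple $x_{S_R}$ carries a label and every face compatible with these labels is present. So (iii) says that $\Delta=\Delta(\mathfrak A)$ for a unique structure $\mathfrak A$. Every $\Delta(\mathfrak A)$ satisfies (ii), and (iv) then prescribes the census of $\mathfrak A$.
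\end{proof}

The census tells us whether a Boolean condition on the pattern holds for every tuple. It also gives the number of ones taken by each symbol.

\subsection{Identifying the sorts}
The next step glues the sorts into a single set. Its use of signs to enforce an existential condition is due to Van den Broeck, Meert and Darwiche \cite{VMD}, and its use of cardinality to recover equality follows the idea of \cite{BVGS}.

\begin{lemma}[Universal conditions]\label{lem:universal}
Fix a quantifier-free formula $\varphi(v_1,\ldots,v_k)$ in equality and finitely many binary relation symbols, in which each atom involves two distinct variables. Consider the interpretations of the symbols on $\{1,\ldots,n\}$ for which $\varphi$ holds for all values of the variables. The number of such interpretations with prescribed cardinalities of the relations is accessible.
\end{lemma}
\begin{proof}
We may assume $k\ge3$. Write $E$ for equality, and treat it as one of the binary symbols. For each binary symbol $R$ and each ordered pair $i\ne j$, introduce a symbol $R_{ij}$ with support $\{i,j\}$, read as $R_{ij}(x_i,x_j)$. Introduce also a symbol $U_{ij}$ with support $\{i\}$.

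Require the following for every tuple $x$, all distinct $i,j,l$ and every binary symbol $R$:
\begin{gather}
 \neg(U_{ij}\wedge E_{ij}),\qquad E_{ij}\leftrightarrow E_{ji},\label{eq:cover}\\
 E_{il}\rightarrow\bigl((R_{ij}\leftrightarrow R_{lj})\wedge(R_{ji}\leftrightarrow R_{jl})\bigr).\label{eq:copy}
\end{gather}
Require also $\varphi$, with each atom $R(v_i,v_j)$ replaced by $R_{ij}$. Prescribe $|E_{ij}|=n$, and give each $R_{12}$ the cardinality prescribed for $R$. Weight a structure by $(-1)^{\sum|U_{ij}|}$. The weighted count is accessible by Lemma~\ref{lem:census}.

By \eqref{eq:cover}, the set $U_{ij}$ is an arbitrary set of elements of $X_i$ having no $E_{ij}$-neighbour. Summing over these sets leaves weight one if every element has a neighbour in every other sort, and weight zero otherwise. In the surviving structures, $E_{ij}$ has $n$ pairs and covers both sorts, so it is a bijection. By \eqref{eq:copy} with $R=E$, these bijections compose consistently. They identify all the sorts with $X_1$, and there are $(n!)^{k-1}$ such identifications.

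After identification, \eqref{eq:copy} says that $R_{ij}=R_{lj}$ and $R_{ji}=R_{jl}$. As $k\ge3$, any ordered pair of indices can be reached from any other by these replacements. Thus all copies of $R$ coincide, and the weighted count is $(n!)^{k-1}$ times the required number.
\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:box}]
The function $p_d^{(h)}(n)$ belongs to $\SPone$: a machine guesses $n$ exponent vectors in increasing lexicographic order and checks that they form a diagram.

For hardness, let $f\in\SPone$. We may take $f(m)$ to be the number of accepting paths of a polynomial-time machine with one semi-infinite tape, in which each halting configuration has a single idle transition. Choose $n$, polynomial in $m$, that exceeds $m$ and the running time by at least three.

Record a computation in the usual $n\times n$ Cook--Levin tableau over a fixed finite alphabet. Each row is a configuration between two end markers. The scanned cell also holds the state and the transition about to be taken. Accepting paths on input $1^m$ then correspond bijectively to the arrays with these properties:
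\begin{enumerate}[label=(\roman*),leftmargin=2.4em]
\item The end markers occupy exactly the first and last columns.
\item The first row is an initial configuration whose tape consists of ones followed by blanks.
\item Below the first row, the tape symbol of each interior cell, and the state it holds if any, are those dictated by the three cells above it.
\item No cell of the last row holds a non-accepting state.
\item The tape in the first row contains exactly $m$ ones.
\end{enumerate}
Properties (i)--(iv) are conditions on $2\times3$ windows, which may depend on which borders the window touches.

We express such arrays in the form allowed by Lemma~\ref{lem:universal}. Take a symbol $<$ with the universal axioms of a strict linear order. Take symbols $S$, $F$ and $L$ satisfying
\begin{align*}
 S(u,v)&\rightarrow u<v\ \wedge\ \neg(u<w\wedge w<v), & |S|&=n-1,\\
 F(u,v)&\rightarrow\neg(w<u), & |F|&=n,\\
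 L(u,v)&\rightarrow\neg(u<w), & |L|&=n.
\end{align*}
These conditions force $S$ to be the successor relation. They force $F(u,v)$ and $L(u,v)$ to say that $u$ is first and that $u$ is last, respectively. For each letter $\gamma$ take a symbol $T_\gamma(u,v)$, meaning that row $u$ and column $v$ hold $\gamma$, and require exactly one letter in each cell.

Properties (i)--(iv) are now universal conditions in two row variables and three column variables. For (v), add a symbol equivalent to ``$F(u,v)$ holds and the cell $(u,v)$ has tape symbol one'', and prescribe its cardinality to be $m$. Atoms with a repeated variable are avoided by using equality; for example, irreflexivity reads $u=v\rightarrow\neg(u<v)$.

The resulting formula depends only on the machine. Each of the $n!$ linear orders extends to exactly $f(m)$ valid interpretations. By Lemma~\ref{lem:universal}, summed over the cardinalities that were left unspecified, $n!\,f(m)$ is accessible. Hence so is $f(m)$.
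\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:formula}]
The equivalence restates Theorem~\ref{thm:main}. For the rest we use the standard translation to unary languages \cite{Book}. Take a language in $\mathrm{NE}$. For a binary word $x$ of length $\lambda$, let $m$ be the integer with binary expansion $1x$. A nondeterministic machine for the language runs on $x$ in time $2^{O(\lambda)}=m^{O(1)}$, so its number of accepting paths is a $\SPone$ function of $m$.

By Theorem~\ref{thm:main}, a polynomial algorithm for $p_d(n)$ computes this number in time $2^{O(\lambda)}$, which gives $\mathrm E=\mathrm{NE}$. A quasi-polynomial algorithm computes it in time $2^{\lambda^{O(1)}}$. This gives $\mathrm{NE}\subseteq\mathrm{EXP}$, and $\mathrm{EXP}=\mathrm{NEXP}$ follows by padding.
\end{proof}

\section{Discussion and open cases}\label{sec:discussion}
\paragraph{New and borrowed ingredients.}
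The fixed-point congruence, Chinese remaindering and the tableau of a computation are classical, and Lemma~\ref{lem:universal} adapts known methods of first-order model counting. The filter is an explicit case of the familiar approximation of locally constant functions by polynomials over a non-archimedean field. The contribution is the passage from a table with only two parameters to arbitrarily many independent statistics. It rests on the probe identity \eqref{eq:probe}, on the extraction formula \eqref{eq:extract}, and on the recovery of flag vectors in Proposition~\ref{prop:flag}.

\paragraph{What remains open.}
The reduction needs large groups of coordinate permutations, so the dimension grows with the weight. It proves no lower bound in any single dimension. In particular, it does not decide whether solid partitions can be counted in polynomial time, or whether the exponent $(d-1)/(d+1)$ of \cite{Bal} is optimal. What it excludes, unless $\mathrm{EXP}=\mathrm{NEXP}$, is a polynomial or quasi-polynomial method that covers all dimensions at once, as \eqref{eq:macmahon} was meant to do. By \eqref{eq:full}, the same obstruction applies to the tables by embedding dimension in \cite{Gov,GMMR}. Some unproved assumption is unavoidable at present, since an unconditional superpolynomial bound would separate $\mathrm{FP}$ from $\#\mathrm P$. The polynomials in the reduction have very large degree, so the theorems say nothing about how far the existing tables can be extended in practice.

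\begin{thebibliography}{99}\small
\bibitem{ABMM} A.~O.~L. Atkin, P.~Bratley, I.~G. Macdonald and J.~K.~S. McKay, Some computations for $m$-dimensional partitions, \emph{Proc. Cambridge Philos. Soc.} 63 (1967), 1097--1100.
\bibitem{Bal} H.~S. Bal, Recursive word conditioning for higher-dimensional partitions: exact enumeration and complexity, arXiv:2611.34737.
\bibitem{BGP} S.~Balakrishnan, S.~Govindarajan and N.~S. Prabhakar, On the asymptotics of higher-dimensional partitions, \emph{J. Phys. A} 45 (2012), 055001.
\bibitem{BVGS} P.~Beame, G.~Van den Broeck, E.~Gribkoff and D.~Suciu, Symmetric weighted first-order model counting, \emph{Proc. PODS 2015}, 313--328.
\bibitem{BGS} A.~Bertoni, M.~Goldwurm and N.~Sabadini, The complexity of computing the number of strings of given length in context-free languages, \emph{Theoret. Comput. Sci.} 86 (1991), 325--342.
\bibitem{Book} R.~V. Book, Tally languages and complexity classes, \emph{Inform. and Control} 26 (1974), 186--193.
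\bibitem{BW} G.~Brightwell and P.~Winkler, Counting linear extensions, \emph{Order} 8 (1991), 225--242.
\bibitem{DP} S.~Dittmer and I.~Pak, Counting linear extensions of restricted posets, arXiv:1802.06312.
\bibitem{FJ} J.~Faben and M.~Jerrum, The complexity of parity graph homomorphism: an initial investigation, \emph{Theory Comput.} 11 (2015), 35--57.
\bibitem{GP} S.~Garrabrant and I.~Pak, Permutation patterns are hard to count, \emph{Proc. SODA 2016}, 923--936.
\bibitem{Gov} S.~Govindarajan, Notes on higher-dimensional partitions, \emph{J. Combin. Theory Ser. A} 120 (2013), 600--622.
\bibitem{GMMR} M.~Graffeo, S.~Monavari, R.~Moschetti and A.~T. Ricolfi, Enumeration of partitions via socle reduction, arXiv:2501.10267.
\bibitem{KR} J.~Kalita and L.~Rolen, Logarithmic asymptotics for higher-dimensional partitions, arXiv:2612.20968.
\bibitem{Knuth} D.~E. Knuth, A note on solid partitions, \emph{Math. Comp.} 24 (1970), 955--961.
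\bibitem{MacMahon} P.~A. MacMahon, \emph{Combinatory Analysis}, Vol.~2, Cambridge University Press, 1916.
\bibitem{MR} V.~Mustonen and R.~Rajesh, Numerical estimation of the asymptotic behaviour of solid partitions of an integer, \emph{J. Phys. A} 36 (2003), 6651--6659.
\bibitem{OEIS} The On-Line Encyclopedia of Integer Sequences, entries A000334 and A000390.
\bibitem{Pak} I.~Pak, Complexity problems in enumerative combinatorics, \emph{Proc. ICM 2018}.
\bibitem{PB} J.~S. Provan and M.~O. Ball, The complexity of counting cuts and of computing the probability that a graph is connected, \emph{SIAM J. Comput.} 12 (1983), 777--788.
\bibitem{Valiant} L.~G. Valiant, The complexity of enumeration and reliability problems, \emph{SIAM J. Comput.} 8 (1979), 410--421.
\bibitem{VMD} G.~Van den Broeck, W.~Meert and A.~Darwiche, Skolemization for weighted first-order model counting, \emph{Proc. KR 2014}.
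\bibitem{Wilf} H.~S. Wilf, What is an answer?, \emph{Amer. Math. Monthly} 89 (1982), 289--292.
\end{thebibliography}
\end{document}
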